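\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\supp}{\operatorname{supp}}

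\begin{document}

\title{Bi-Lipschitz invariance of Newton polyhedra by weighted centers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle, in every dimension, the question of whether the Newton polyhedron of a complex monomial ideal, or of a Newton non-degenerate ideal, is a bi-Lipschitz invariant. In three or more variables it is not, even up to a permutation of the coordinates. However, the polyhedra of equivalent ideals can always be cut into finitely many pieces that match after permuting the coordinates of each piece. Moreover, for ideals of finite colength, their interior faces form isomorphic posets, and corresponding facets have the same weights and volumes.

The proof attaches an optimal weighted center to each point near the origin, and shows that a bi-Lipschitz equivalence preserves its weights.

It follows that the Samuel multiplicity, the mixed multiplicities with the maximal ideal, the number of Rees valuations and the jumping numbers agree for equivalent ideals of finite colength in this class.
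\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Newton polyhedra express many local invariants of singularities in terms of convex geometry (see \cite{Kouchnirenko, Saito, Saia, Howald}). They depend on a coordinate system, which a bi-Lipschitz homeomorphism need not respect in any way. One is thus led to ask how much of the polyhedron, and which of the invariants computed from it, can be read from the metric.

The order of a function is a bi-Lipschitz invariant by Risler and Trotman \cite{RT}. In two variables much more is known. Henry and Parusi\'nski \cite{HP} found continuous moduli, Fernandes and Ruas \cite{FR} and Koike and Parusi\'nski \cite{KP} studied weighted homogeneous germs, and Birbrair, Fernandes, Gabrielov and Grandjean \cite{BFGG} classified real germs up to Lipschitz contact equivalence.

The work closest to ours is that of Bivi\`a-Ausina and Fukui \cite{BF}. They introduced bi-Lipschitz equivalence of ideals and proved, in any dimension, that it preserves the order, the \L ojasiewicz exponent and the log canonical threshold. For a monomial ideal of finite colength these numbers record the least degree on the polyhedron, its largest intercept with an axis, and the point where the diagonal enters it. We know of no published result that recovers the facets or the covolume of a general Newton polyhedron in three or more variables. The covolume computes the Samuel multiplicity, and multiplicities are not metric invariants in general: for analytic sets there are counterexamples, due to Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}.

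Our main tool is a weighted center. The set where an ideal has size at most $\eps$ contains polydiscs of radii $\eps^{v_1},\ldots,\eps^{v_n}$. Among those containing a given point, we make the smallest radius as large as possible, then the second smallest, and so on. This lexicographic rule is the one used for Catlin's multitype \cite{Catlin} and for the maximal admissible centers of weighted resolution \cite{ATW, McQuillan, Wlodarczyk}. We let the point move with $\eps$, so that the selected weights run over the whole complex dual to the Newton polyhedron.

We show that a bi-Lipschitz equivalence preserves the selected weights up to their order. The proof ends with a rescaling argument of the kind Sampaio used for tangent cones \cite{Sampaio}. The order of the weights really is lost, but one can average over it by integration with respect to the Euler characteristic \cite{Viro}. This gives the statements about polyhedra.

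Our theorems require the integral closures of both ideals to be monomial. They do not cover the principal ideal of a function that is non-degenerate in Kouchnirenko's sense. In particular, we obtain the invariance of Teissier's sequence $\mu^*$ only for functions with non-degenerate Jacobian ideals. We do not claim that our necessary conditions for equivalence are sufficient.

\subsection{Main Theorems}

Let $\cO_n$ be the ring of holomorphic germs at $0\in\CC^n$, with maximal ideal $\m$. All ideals are nonzero and proper. For $I=(f_1,\ldots,f_r)$ put $|I|=\max_i|f_i|$. We write $\phi\asymp\psi$ if $C^{-1}\phi\le\psi\le C\phi$ near $0$ for some constant $C$.

Two ideals $I,J$ are \emph{bi-Lipschitz equivalent} if
\[
|J|\circ h\asymp|I|
\]
for a germ of a bi-Lipschitz homeomorphism $h\colon(\CC^n,0)\to(\CC^n,0)$. The map $h$ is not assumed to be subanalytic.

An ideal $I$ is \emph{Newton non-degenerate} if its integral closure $\overline I$ is generated by monomials; see \cite{Saia} for the equivalent condition on generators. Its \emph{Newton polyhedron} $\Gamma(I)\subset\RR^n_{\ge0}$ is the convex hull of the exponents of the monomials in $\overline I$.

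\subsubsection{Invariance of the polyhedron}

The symmetric group $S_n$ permutes the coordinates of $\RR^n$. Two polyhedra $A,A'$ are \emph{$S_n$-equidecomposable} if there are finite partitions
\[
A=C_1\sqcup\cdots\sqcup C_r,\qquad A'=\sigma_1C_1\sqcup\cdots\sqcup\sigma_rC_r
\]
into relatively open convex polyhedra, with $\sigma_i\in S_n$. Pieces of all dimensions count.

\begin{theorem}\label{main}
Let $I,J\subset\cO_n$ be bi-Lipschitz equivalent Newton non-degenerate ideals.
\begin{enumerate}
\item The polyhedra $\Gamma(I)$ and $\Gamma(J)$ are $S_n$-equidecomposable.
\item If $n\le2$, then $\Gamma(J)=\sigma\Gamma(I)$ for some $\sigma\in S_n$.
\end{enumerate}
For every $n\ge3$ there are bi-Lipschitz equivalent monomial ideals of finite colength for which the conclusion of \textup{(2)} fails.
\end{theorem}

Part (2) belongs to the two-variable theory and is included for comparison.

\subsubsection{Invariance of the faces}

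A proper face of a Newton polyhedron is \emph{interior} if it lies in no coordinate hyperplane.

\begin{theorem}\label{faces}
Let $I,J\subset\cO_n$ be bi-Lipschitz equivalent Newton non-degenerate ideals of finite colength. There is a bijection $F\mapsto F'$ from the interior faces of $\Gamma(I)$ to those of $\Gamma(J)$ such that:
\begin{enumerate}
\item It is an isomorphism of posets.
\item $F$ and $F'$ are $S_n$-equidecomposable. In particular, they have the same dimension, volume and number of lattice points.
\item If $F$ is a facet lying in the hyperplane $\la a,u\ra=1$, then $F'$ lies in $\la a,\sigma u\ra=1$ for some $\sigma\in S_n$.
\end{enumerate}
\end{theorem}

\subsubsection{Numerical invariants}

\begin{theorem}\label{numerical}
Under the hypotheses of Theorem~\ref{faces}, the following agree for $I$ and $J$:
\begin{enumerate}
\item the colength of $\overline{I^r\m^s}$, for all $r\ge1$ and $s\ge0$;
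\item the Samuel multiplicity and the mixed multiplicities $e(I^{[i]},\m^{[n-i]})$;
\item the number of Rees valuations;
\item the colengths of the multiplier ideals, and hence the jumping numbers with their multiplicities.
\end{enumerate}
\end{theorem}

Applications to functions and to real ideals are given in Section~\ref{applications}.

\section{Geometry of Monomial Centers}

\subsection{Admissible weights}

\subsubsection{Notation}

Let $\KK$ be $\RR$ or $\CC$. Until Section~\ref{Final}, $I$ and $J$ are monomial ideals of finite colength in $n$ variables over $\KK$. Objects attached to $J$ carry a prime.

Let $V\subset\NN^n\setminus\{0\}$ be the set of vertices of $\Gamma=\Gamma(I)$. It contains a point on every axis, and
\[
|I|(x)\asymp\max_{a\in V}|x^a|.
\]
On vectors of weights we use the norm $\|u\|=\max|u_i|$ and the coordinatewise order $\le$. The non-increasing rearrangement of $u$ is denoted by $u\dn$. The distance from $u$ to the orbit $S_nv$ equals $\|u\dn-v\dn\|$.

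\subsubsection{The dual complex}

\begin{definition}
The polyhedron of \emph{admissible weights} is
\[
U:=\{u\in\RR^n\mid \la a,u\ra\ge1\text{ for all }a\in V\}.
\]
A vertex $a\in V$ is \emph{tight} at $u$ if $\la a,u\ra=1$. The \emph{dual complex} $P$ is the set of minimal elements of $(U,\le)$.
\end{definition}

Admissible weights have positive entries. A vector $u$ with positive entries is admissible exactly when $|I|=O(\eps)$ on the polydisc $\{|x_i|\le\eps^{u_i}\}$. For $a\in\RR^n_{\ge0}$ and $u\in P$ put
\[
\nu(a):=\min_{z\in U}\la a,z\ra,\qquad F_u:=\{a\in\Gamma\mid\la a,u\ra=1\}.
\]

\begin{lemma}\label{dual}
\leavevmode
\begin{enumerate}
\item A point $a\in\RR^n_{\ge0}$ lies in $\Gamma$ if and only if $\nu(a)\ge1$.
\item $P$ is a union of compact faces of $U$, and $P\subset(0,1]^n$.
\item The map $u\mapsto F_u$ induces an order-reversing bijection between the open cells of $P$ and the interior faces of $\Gamma$. The cell containing $u$ has dimension $n-1-\dim F_u$.
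\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\in\Gamma$, then $\nu(a)\ge1$. If $a\notin\Gamma$, some $u$ satisfies $\la a,u\ra<\inf_\Gamma\la\cdot,u\ra$. Since $\Gamma+\RR^n_{\ge0}=\Gamma$, we have $u\ge0$. Hence the infimum is positive, and we can scale it to $1$.

(2) A point $u\in U$ is minimal if and only if, for each $i$, some vertex $a$ tight at $u$ has $a_i>0$. This depends only on the set of tight vertices, and persists when that set grows. As $a_i\ge1$, it forces $u_i\le1$.

(3) The face $F_u$ is the convex hull of the vertices tight at $u$, so it is interior by the criterion just given. These vertices determine the open face of $U$ containing $u$, whose codimension is their rank, namely $\dim F_u+1$. Conversely, a functional supporting an interior face has positive minimum on $\Gamma$. After scaling it belongs to $P$.
\end{proof}

\subsection{Optimal centers}

\subsubsection{The lexicographic choice}

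\begin{definition}
For $u\in U$, the \emph{optimal center} $p(u)$ is the point $v$ of the polytope
\[
Q(u):=\{v\in U\mid v\le u\}
\]
for which $v\dn$ is lexicographically least.
\end{definition}

The condition $v\le u$ says that the polydisc with weights $v$ contains the point $(\eps^{u_1},\ldots,\eps^{u_n})$. Lexicographic optimization of a sorted vector is classical in game theory \cite{Schmeidler}, and Lemma~\ref{certificate} is a form of the bottleneck criterion for max-min fairness \cite[Section 6.5]{BG}. We prove the versions that we need.

\begin{lemma}\label{retract}
The optimal center exists and is unique. The map $p$ is a Lipschitz retraction of $U$ onto $P$, and $p(u)\le u$. If $p(u)\le s\le u$, then $p(s)=p(u)$.
\end{lemma}

\begin{proof}
Let $\lambda_k(v)$ be the sum of the $k$ largest entries of $v$. It is a maximum of finitely many linear functions. Minimizing $v\dn$ means minimizing $\lambda_1,\ldots,\lambda_n$ in succession. So put $Q_0(u)=Q(u)$ and
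\[
m_k(u):=\min_{Q_{k-1}(u)}\lambda_k,\qquad
Q_k(u):=\{v\in Q_{k-1}(u)\mid\lambda_k(v)\le m_k(u)\}.
\]
These are nonempty polytopes. The points of $Q_n(u)$ are rearrangements of one another, so this convex set is a single point.

The linear inequalities defining $Q_k(u)$ have fixed left-hand sides. If $m_1,\ldots,m_k$ are Lipschitz in $u$, then by Lemma~\ref{Hoffman} so is $Q_k(u)$ in the Hausdorff metric, and hence so is $m_{k+1}$. By induction, $p$ is Lipschitz.

Lowering an entry of $v$ lowers $v\dn$, so $p(u)\in P$. For $u\in P$ we have $Q(u)=\{u\}$. The last assertion follows from $p(u)\in Q(s)\subset Q(u)$.
\end{proof}

\subsubsection{Certificates of optimality}

\begin{definition}
Let $v\in Q(u)$. A \emph{certificate for the index $i$} is a vertex $a\in V$, tight at $v$, such that $a_i>0$ and
\[
v_l=u_l\quad\text{for every }l\in\supp(a)\text{ with }v_l<v_i.
\]
\end{definition}

\begin{lemma}\label{certificate}
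A point $v\in Q(u)$ equals $p(u)$ if and only if every index has a certificate.
\end{lemma}

\begin{proof}
Suppose that $i$ has no certificate. Put $B=\{l\mid v_l<v_i,\ v_l<u_l\}$ and $M=\max_{a\in V}a_i$. The support of each tight vertex $a$ with $a_i>0$ meets $B$. Hence
\[
z=v-\delta e_i+M\delta\sum_{l\in B}e_l
\]
lies in $Q(u)$ for small $\delta>0$. Compared with $v$, it has the same entries greater than $v_i$, and one fewer entry equal to $v_i$. So $v\ne p(u)$.

Conversely, suppose that all certificates exist, and let $z=p(u)$. We go through the distinct entries $b$ of $v$ in decreasing order. Assume that $z_l=v_l$ whenever $v_l>b$. Since $z\dn$ is lexicographically at most $v\dn$, all other entries of $z$ are at most $b$.

Let $v_i=b$, and let $a$ be a certificate for $i$. If $l\in\supp(a)$ and $v_l<b$, then $z_l\le u_l=v_l$. Thus $z\le v$ on $\supp(a)$, while $\la a,z\ra\ge1=\la a,v\ra$. Therefore $z_i=v_i$.
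\end{proof}

\subsection{From the dual complex to the polyhedron}

\begin{proposition}\label{euler}
Let $\Psi\colon P\to P'$ be a homeomorphism such that $\Psi(u)\dn=u\dn$ for all $u$. Then:
\begin{enumerate}
\item For every $a\in\RR^n_{\ge0}$, the multisets $\{\nu(\sigma a)\}_{\sigma\in S_n}$ and $\{\nu'(\sigma a)\}_{\sigma\in S_n}$ coincide.
\item For every $u\in P$, the faces $F_u$ and $F'_{\Psi(u)}$ are $S_n$-equidecomposable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each $S_n$-orbit meets $P$ and $P'$ in the same number of points. Hence
\begin{equation}\label{sym}
\sum_{\sigma\in S_n}\one_{\sigma P}=\sum_{\sigma\in S_n}\one_{\sigma P'}.
\end{equation}
Let $H=\{z\mid\la a,z\ra\le t\}$. Since $a\ge0$ and $p(z)\le z$, the map $p$ retracts the convex set $U\cap H$ onto $P\cap H$. So the compact polyhedron $P\cap H$ is contractible if $\nu(a)\le t$, and empty otherwise. Applying this to all permutations of $a$ gives
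\[
\sum_{\sigma\in S_n}\chi(\sigma P\cap H)=\#\{\sigma\in S_n\mid\nu(\sigma a)\le t\}.
\]
By \eqref{sym} and Lemma~\ref{additive}, this number is the same for $\nu$ and $\nu'$, for every $t$.

(2) After permuting the coordinates of $J$, we may assume that $\Psi(u)=u$. Let $W\subset S_n$ be the stabilizer of $u$. A permutation that takes a point sufficiently near $u$ to a point sufficiently near $u$ belongs to $W$. So for a small closed cube $B$ centered at $u$, the map $\Psi$ restricts to a bijection $P\cap B\to P'\cap B$ preserving $W$-orbits. Put $L=P\cap\partial B$ and $L'=P'\cap\partial B$. Then
\begin{equation}\label{symloc}
\sum_{\sigma\in W}\one_{\sigma L}=\sum_{\sigma\in W}\one_{\sigma L'}.
\end{equation}
We take $B$ so small that $P\cap B$ and $P'\cap B$ are the cones over $L$ and $L'$ with apex $u$.

Let $a\ge0$ satisfy $\la a,u\ra=1$, and put $H=\{z\mid\la a,z\ra<1\}$. If $a\in F_u$, then $L\cap H$ is empty.

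Suppose that $a\notin F_u$. Choose a smaller concentric cube $B_1$ with $p(U\cap B_1)\subset B$. The set $U\cap H$ is nonempty by Lemma~\ref{dual}(1), and $u$ lies in its closure by convexity. So $U\cap H\cap B_1$ is nonempty and convex. Consider the maps
\[
P\cap H\cap B_1\hookrightarrow U\cap H\cap B_1\xrightarrow{\ p\ }P\cap H\cap B.
\]
Their composite is the inclusion. By the cone structure it is a homotopy equivalence, and both ends have the homotopy type of $L\cap H$. Hence $L\cap H$ is nonempty and contractible.

For small $\delta>0$, the compact polyhedron $L\cap\{\la a,\cdot\ra\le1-\delta\}$ is a deformation retract of $L\cap H$. Therefore, for small $\delta$,
\[
\sum_{\sigma\in W}\chi\big(\sigma L\cap\{\la a,\cdot\ra\le1-\delta\}\big)=\#\{\sigma\in W\mid\sigma a\notin F_u\}.
\]
By \eqref{symloc} and Lemma~\ref{additive}, we obtain $\sum_W\one_{\sigma F_u}=\sum_W\one_{\sigma F'_u}$. Now apply Lemma~\ref{scissors}.
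\end{proof}

\section{Transport of Centers by Bi-Lipschitz Maps}

In this section $h\colon(\KK^n,0)\to(\KK^n,0)$ is a bi-Lipschitz homeomorphism germ with $|J|\circ h\asymp|I|$.

\subsection{The invariant at a moving point}

\subsubsection{Logarithmic coordinates}

For $0<\eps<1$ and $x$ in the closed unit polydisc, put
\[
\Log_\eps(x):=\Big(\min\Big\{1,\frac{\log|x_i|}{\log\eps}\Big\}\Big)_{i=1}^n\in[0,1]^n,
\]
where the $i$th entry is $1$ if $x_i=0$. Extend $p$ to $\RR^n$ by first projecting to the Euclidean nearest point of $U$. Define
\[
\pi_\eps(x):=p(\Log_\eps x)\in P,\qquad\inv_\eps(x):=\pi_\eps(x)\dn.
\]
Both depend continuously on $(\eps,x)$.

\subsubsection{Admissible sequences}

\begin{definition}
A sequence $(\eps_j,x_j)$ with $\eps_j\to0$ and $x_j\to0$ is \emph{admissible for $I$} if all limit points of $\Log_{\eps_j}(x_j)$ lie in $U$.
\end{definition}

\begin{lemma}\label{sequences}
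A sequence $(\eps_j,x_j)$ is admissible for $I$ if and only if $(\eps_j,h(x_j))$ is admissible for $J$.
\end{lemma}

\begin{proof}
The vertices have integer entries. So truncating the entries of a nonnegative vector $u$ at $1$ does not change $\min\{1,\la a,u\ra\}$ for $a\in V$. Hence admissibility is equivalent to $|I|(x_j)\le\eps_j^{1-o(1)}$, which is preserved by $h$ and $h^{-1}$.
\end{proof}

We shall also use the following consequence of the triangle inequality. Suppose that $\Log_{\eps_j}x_j\to u$, $\Log_{\eps_j}y_j\to s$ and $|y_j-x_j|=O(\eps_j^c)$, where $0<c<1$. Then
\begin{equation}\label{close}
\min\{s_i,c\}=\min\{u_i,c\}\quad\text{for all }i.
\end{equation}

\subsection{Invariance of the weights}

\begin{proposition}\label{key}
For every sequence $(\eps_j,x_j)$ admissible for $I$,
\[
\inv_{\eps_j}(x_j)-\inv'_{\eps_j}(h(x_j))\longrightarrow0.
\]
\end{proposition}

\begin{proof}
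Let $(H_k)$ be the assertion that the first $k$ entries of this difference tend to $0$ for every admissible sequence. By Lemma~\ref{sequences} it is symmetric in $I$ and $J$. The assertion $(H_0)$ is empty.

Suppose that $(H_k)$ holds and $(H_{k+1})$ fails for the sequence $(\eps_j,x_j)$, where $k<n$. Put $x'_j=h(x_j)$. Passing to a subsequence, we have limits
\[
\Log_{\eps_j}x_j\to u\in U,\qquad\Log_{\eps_j}x'_j\to u'\in U'.
\]
Put $v=p(u)$ and $v'=p'(u')$. Renumber the coordinates in the source and in the target so that $v$ and $v'$ are non-increasing. After exchanging $I$ and $J$ if necessary, we may assume that
\[
v_i=v'_i\quad(i\le k),\qquad v'_{k+1}<b:=v_{k+1}.
\]
Let $m\le k$ be the number of entries of $v$ greater than $b$. Choose $\eta>0$ such that distinct entries of $v$ differ by more than $3\eta$. Let $K$ be the constant of Lemma~\ref{Hoffman} for the system
\begin{equation}\label{system}
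q\in U,\qquad q\le s,\qquad q_i=v_i\quad(i\le m)
\end{equation}
in the unknown $q$. It does not depend on $s$. Choose $c<b$ so close to $b$ that
\[
c>v'_{k+1},\qquad c>v_i\text{ whenever }v_i<b,\qquad K(b-c)<\eta.
\]

Let $\Delta$ be the closed unit polydisc in $\KK^{n-k}$. For $\zeta\in\Delta$ and large $j$, put
\[
y'_j(\zeta):=x'_j+\eps_j^c\,(0,\ldots,0,\zeta),\qquad y_j(\zeta):=h^{-1}(y'_j(\zeta)).
\]
We shall show that the disc $y_j(\Delta)$ is squeezed towards a set of smaller dimension.

Call $s$ a \emph{limit position} if $\Log_{\eps_j}y_j(\zeta_j)\to s$ along some subsequence, for some points $\zeta_j\in\Delta$.

\medskip
\noindent{\bf Step 1.} \emph{Every limit position $s$ lies in $U$. The $k$ largest entries of $z=p(s)$ are $v_1,\ldots,v_k$, and}
\begin{equation}\label{position}
s_i\ge v_i-(b-c)\ \text{ for }i>m,\qquad s_i=v_i\ \text{ if }u_i=v_i<b.
\end{equation}

Pass to a further subsequence along which $\Log_{\eps_j}y'_j(\zeta_j)\to s'$. For $i\le k$ we have $s'_i=u'_i$. For $i>k$ we have $v'_i<c$. So \eqref{close} gives $s'_i\ge v'_i$, with equality if $u'_i=v'_i$. Thus $v'\le s'$, which implies $s'\in U'$, and the certificates for $v'\in Q'(u')$ are also certificates for $v'\in Q'(s')$. By Lemma~\ref{certificate}, $p'(s')=v'$.

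Lemma~\ref{sequences} now shows that $s\in U$, and $(H_k)$ gives the assertion about $z$. Finally, $|y_j(\zeta_j)-x_j|=O(\eps_j^c)$. So \eqref{position} follows from \eqref{close}, the inequality $v\le u$, and the choice of $c$.

\medskip
\noindent{\bf Step 2.} \emph{For every limit position $s$, the center $z=p(s)$ satisfies $z_i=v_i$ for $i\le m$.}

Consider the continuous function
\[
d(z):=\max\big\{0,\ |z_i-v_i|\ (i\le m),\ z_i-b\ (i>m)\big\}.
\]
Let $z=p(s)$ for a limit position $s$, and suppose that $d(z)\le\eta$. By the choice of $\eta$, the entries $z_1,\ldots,z_m$ are then the $m$ largest entries of $z$. By Step~1 they are a rearrangement of $v_1,\ldots,v_m$. Since $|z_i-v_i|\le\eta$, we get $z_i=v_i$ for $i\le m$.

Thus $z$ solves the system \eqref{system}. We have $v_i=z_i\le s_i$ for $i\le m$. Together with \eqref{position}, this shows that $v$ violates the inequalities of the system by at most $b-c$. Hence there is a solution $q$ with $\|q-v\|<\eta$. The vector $q\dn$ begins with $v_1,\ldots,v_m$, followed by a number less than $b+\eta$. As $q\in Q(s)$ and $z$ is optimal, it follows that $z_i<b+\eta$ for all $i>m$. We have proved that
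\begin{equation}\label{gap}
d(z)\le\eta\quad\Longrightarrow\quad d(z)<\eta\ \text{ and }\ z_i=v_i\ (i\le m).
\end{equation}

The function $\zeta\mapsto d(\pi_{\eps_j}(y_j(\zeta)))$ is continuous on the connected set $\Delta$. Its value at $\zeta=0$ tends to $d(v)=0$. If it took the value $\eta$ for infinitely many $j$, there would be a limit position with $d(z)=\eta$, contrary to \eqref{gap}. So it is less than $\eta$ on $\Delta$ for all large $j$. Therefore \eqref{gap} applies to every limit position.

\medskip
\noindent{\bf Step 3.} \emph{For every limit position $s$ there are at least $k+1$ indices $i$ with $s_i\ge b$ and $u_i\ge b$.}

As $s\ge z$ and $u\ge v$, it suffices to find $k+1$ indices with $z_i\ge b$ and $v_i\ge b$. By Step~2, the indices $1,\ldots,m$ qualify.

Let $v_i=b$, and let $a$ be a certificate for $i$ with respect to $v\in Q(u)$. Take $l\in\supp(a)$. If $v_l>b$, then $z_l=v_l$. If $v_l<b$, then $u_l=v_l$, so $z_l\le s_l=v_l$ by \eqref{position}. Hence
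\begin{equation}\label{block}
0\le\la a,z\ra-\la a,v\ra\le\sum_{l:\,v_l=b}a_l\,(z_l-b),\qquad a_i>0.
\end{equation}

If $m=k$, then \eqref{block} gives an index $l$ with $v_l=b$ and $z_l\ge b$, which is enough.

If $m<k$, then by Step~1 the $(m+1)$st largest entry of $z$ is $b$. So $z_l\le b$ for all $l>m$, and \eqref{block} forces $z_i=b$. This holds for each of $i=m+1,\ldots,k+1$.

\medskip
\noindent{\bf Step 4.} \emph{Rescaling.}

The maps
\[
g_j\colon\Delta\to\KK^n,\qquad g_j(\zeta)=\eps_j^{-c}\,(y_j(\zeta)-x_j)
\]
send $0$ to $0$ and are bi-Lipschitz embeddings with uniform constants. By the Arzel\`a--Ascoli theorem, a subsequence converges to a bi-Lipschitz embedding $g$.

Fix $\zeta\in\Delta$, and pass to a further subsequence along which $\Log_{\eps_j}y_j(\zeta)$ converges. For the indices found in Step~3, the coordinates of both $y_j(\zeta)$ and $x_j$ have absolute value at most $\eps_j^{b-o(1)}$. Since $b>c$, at least $k+1$ coordinates of $g(\zeta)$ vanish.

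Thus $g(\Delta)$ lies in a finite union of linear subspaces of $\KK$-dimension $n-k-1$. This is impossible, because $g$ preserves Hausdorff dimension. Hence $(H_{k+1})$ holds.
\end{proof}

\subsection{The induced map of dual complexes}

For $u\in P$ write $\eps^u=(\eps^{u_1},\ldots,\eps^{u_n})$. Since $P\subset(0,1]^n$, we have $\pi_\eps(\eps^u)=u$.

\begin{proposition}\label{Psi}
For every $u\in P$ the limit
\[
\Psi(u):=\lim_{\eps\to0}\pi'_\eps(h(\eps^u))\in P'
\]
exists. The map $\Psi$ is continuous, and $\Psi(u)\dn=u\dn$. If $\KK=\CC$, then $\Psi$ is a homeomorphism of $P$ onto $P'$.
\end{proposition}

\begin{proof}
Put $\Psi_\eps(u)=\pi'_\eps(h(\eps^u))$. By Proposition~\ref{key}, the distance from $\Psi_\eps(u)$ to $S_nu$ tends to $0$ uniformly on the compact set $P$.

Fix $u\in P$. Take $\delta>0$ so small that the $\delta$-balls about the points of $S_nu$ are disjoint. Let $N$ be a connected neighborhood of $u$ in $P$ contained in the $\delta/2$-ball about $u$. For small $\eps_0$, the set
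\[
\{\Psi_\eps(z)\mid z\in N,\ 0<\eps<\eps_0\}
\]
is connected and lies in the union of the $\delta$-balls, so it lies in one of them. As $\delta$ can be arbitrarily small, this proves the first three assertions.

Now let $\KK=\CC$. We claim that for every admissible sequence,
\begin{equation}\label{transport}
\pi_{\eps_j}(x_j)\to u\quad\Longrightarrow\quad\pi'_{\eps_j}(h(x_j))\to\Psi(u).
\end{equation}
It suffices to treat a subsequence with $\Log_{\eps_j}x_j\to s$. Then $p(s)=u\le s$. Let $A_j$ be the set of $y\in\CC^n$ such that each $|y_i|$ lies in the closed interval with endpoints $|(x_j)_i|$ and $\eps_j^{u_i}$. It contains $x_j$ and $\eps_j^u$. Being a product of annuli, circles and discs, it is connected.

If $y_j\in A_j$, then every limit point $q$ of $\Log_{\eps_j}y_j$ satisfies $u\le q\le s$. So $q\in U$, and $p(q)=u$ by Lemma~\ref{retract}. By Proposition~\ref{key}, for large $j$ the connected set $\pi'_{\eps_j}(h(A_j))$ lies in one of the $\delta$-balls above. It contains $\Psi_{\eps_j}(u)$, so this is the ball about $\Psi(u)$. This proves \eqref{transport}.

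Let $\Psi'\colon P'\to P$ be the map induced by $h^{-1}$. Apply \eqref{transport} for $h^{-1}$ to the points $h(\eps_j^u)$. It gives $\Psi'(\Psi(u))=u$. By symmetry, $\Psi'$ is the inverse of $\Psi$.
\end{proof}

\subsection{Examples}

\subsubsection{Why the point has to move}

\begin{example}
Let $I=(x^2,xy,y^d)$ with $d\ge3$. The dual complex is the segment joining $(\frac12,\frac12)$ to $(1-\frac1d,\frac1d)$, and
\[
p(u)=\begin{cases}(\frac12,\frac12)&\text{if }u_2\ge\frac12,\\ (1-u_2,\,u_2)&\text{if }\frac1d\le u_2\le\frac12.\end{cases}
\]
The optimal center at the origin does not depend on $d$. The second edge of the Newton polygon is detected at the points $(0,\eps^{1/d})$.
\end{example}

\subsubsection{One permutation does not suffice}

\begin{example}\label{counter}
In the variables $x,y,z$ over $\CC$, put
\[
A=(y^2,yz,z^2,xz),\qquad B=(x^2,xz,z^2,yz),\qquad B'=(x^2,xz,z^2,xy),
\]
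\[
I=AB+\m^5,\qquad J=AB'+\m^5.
\]

Choose a smooth path $g_t$ in the unitary group $\mathrm U(2)$ that exchanges the two coordinates for $t\le\frac14$ and is the identity for $t\ge\frac12$. Let $h$ keep $y$ fixed and send $(x,z)$ to $g_t(x,z)$, where $t=|(x,z)|/|y|\in[0,\infty]$. The map $h$ preserves $|y|$ and $|(x,z)|$, so its inverse is obtained in the same way from $g_t^{-1}$. Both maps are smooth off the origin and positively homogeneous of degree one. Their derivatives are therefore bounded, and $h$ is bi-Lipschitz.

Write $\rho=|(x,y,z)|$. Where $t\ge\frac12$, the map $h$ is the identity. Where $t\le\frac12$, both $|A|$ and $|A|\circ h$ are comparable to $\rho^2$. Thus $|A|\circ h\asymp|A|$. Where $t\le\frac14$, we have $|B'|\circ h=|B|$. Where $t\ge\frac14$, both of these functions are comparable to $\rho^2$. Thus $|B'|\circ h\asymp|B|$, and so
\[
|J|\circ h\asymp|I|.
\]

Both polyhedra meet the $z$-axis first at height $4$, and the other two axes first at height $5$. A permutation taking $\Gamma(I)$ to $\Gamma(J)$ must therefore fix the third coordinate. But the face
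\[
\{a_1+a_2=4,\ a_3=0\}
\]
of $\Gamma(I)$ is the point $(2,2,0)$, while that of $\Gamma(J)$ is the segment from $(2,2,0)$ to $(1,3,0)$. So there is no such permutation.

For $n>3$, add the new variables $x_4,\ldots,x_n$ to both ideals and use $h\times\mathrm{id}$. The new axes are exactly those met at height $1$. So a permutation matching the two polyhedra would restrict to one in three variables.
\end{example}

\subsection{Proofs of the Main Theorems}\label{Final}

We have $|I|\asymp|\overline I|$ by the analytic criterion for integral dependence \cite{LT}. All the invariants in Theorem~\ref{numerical} depend only on the integral closure. So we may assume that $I$ and $J$ are monomial.

\subsubsection{The polyhedron}

Suppose first that $I$ and $J$ have finite colength. Propositions~\ref{Psi} and \ref{euler}(1), with Lemma~\ref{dual}(1), give
\begin{equation}\label{symGamma}
\sum_{\sigma\in S_n}\one_{\sigma\Gamma(I)}=\sum_{\sigma\in S_n}\one_{\sigma\Gamma(J)}.
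\end{equation}

In general $|h(x)|\asymp|x|$, so $h$ is an equivalence between $I+\m^N$ and $J+\m^N$ for every $N$. The polyhedra $\Gamma(I+\m^N)$ decrease to $\Gamma(I)$. Indeed, a point $a\ge0$ outside $\Gamma(I)$ is strictly separated from it by a functional with positive entries, and the same functional separates $a$ from $\Gamma(I+\m^N)$ for large $N$. So \eqref{symGamma} holds for all $I$ and $J$. Lemma~\ref{scissors} now gives Theorem~\ref{main}(1).

Part (2) is immediate for $n=1$. Let $n=2$, and assume finite colength. The set $P$ is compact, it is connected by Lemma~\ref{retract}, and no two of its points are comparable. Hence $u\mapsto u_1-u_2$ identifies it with an interval, possibly a point. So $P$ minus the diagonal has at most one component on each side of the diagonal, and the same holds for $P'$.

On each such component, the continuous map $\Psi$ is either the identity or the transposition. If there are two components, they go to different components, so the same permutation occurs on both. Thus $P'=\sigma P$ for some $\sigma$. Since $\nu(a)=\min_P\la a,\cdot\ra$, we get $\Gamma(J)=\sigma\Gamma(I)$. Without finite colength, one of the two permutations works for $I+\m^N$ and $J+\m^N$ for infinitely many $N$, and hence for $I$ and $J$.

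The last assertion of Theorem~\ref{main} is Example~\ref{counter}. \qed

\subsubsection{The faces}

By Proposition~\ref{euler}(2), $\dim F_u=\dim F'_{\Psi(u)}$ for all $u\in P$. By Lemma~\ref{dual}(3), the homeomorphism $\Psi$ therefore maps the union of the open $d$-cells of $P$ onto that of $P'$, for each $d$. The open $d$-cells are the connected components of this union. So $\Psi$ maps cells onto cells and preserves their closure relations.

Hence $F_u\mapsto F'_{\Psi(u)}$ is a well-defined isomorphism between the posets of interior faces. Properties (2) and (3) of Theorem~\ref{faces} follow from Proposition~\ref{euler}(2) and from $\Psi(u)\in S_nu$. \qed

\subsubsection{The numerical invariants}

We prove the parts of Theorem~\ref{numerical} in turn.

(1) The map $h$ is an equivalence between the monomial ideals $I^r\m^s$ and $J^r\m^s$. The colength of the integral closure of a monomial ideal is the number of points of $\NN^n$ outside its Newton polyhedron \cite[Section 1.4]{HS}. By \eqref{symGamma}, these numbers agree.

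(2) By (1), the multiplicities $e(I^r\m^s)$ and $e(J^r\m^s)$ agree. The mixed multiplicities are the coefficients in
\[
e(I^r\m^s)=\sum_{i=0}^n\binom ni e(I^{[i]},\m^{[n-i]})\,r^is^{n-i}.
\]

(3) The Rees valuations of a monomial ideal correspond to the interior facets of its Newton polyhedron \cite[Section 10.3]{HS}. Apply Theorem~\ref{faces}.

(4) By Howald's theorem \cite{Howald}, the multiplier ideal of $I^t$ is generated by the monomials $x^a$ with $a+(1,\ldots,1)$ in the interior of $t\,\Gamma(I)$. So its colength is the number of $a\in\NN^n$ with $\nu(a+(1,\ldots,1))\le t$. Apply Proposition~\ref{euler}(1). \qed

\section{Applications to Functions and to Real Ideals}\label{applications}

\subsection{Teissier's sequence}

Let $f\in\m^2$ have an isolated critical point. Write $\mu^{(i)}(f)$ for the Milnor number of its restriction to a general $i$-plane, and $J(f)$ for its Jacobian ideal. Teissier \cite{Teissier} proved that $\mu^{(i)}(f)=e(J(f)^{[i]},\m^{[n-i]})$.

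\begin{corollary}
Let $f,g\in\m^2$ have isolated critical points and Newton non-degenerate Jacobian ideals. If $f=g\circ h$ for a bi-Lipschitz homeomorphism germ $h$, then $\mu^{(i)}(f)=\mu^{(i)}(g)$ for all $i$.
\end{corollary}

\begin{proof}
We have
\[
|\nabla f(x)|=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|},
\]
and similarly for $g$. So $|J(g)|\circ h\asymp|J(f)|$, and Theorem~\ref{numerical}(2) applies.
\end{proof}

\subsection{Strongly stable ideals}

A monomial ideal $I$ is \emph{strongly stable} if $x_ix^a/x_l\in I$ whenever $x^a\in I$, $a_l>0$ and $i<l$. For these ideals the polyhedron itself is a complete invariant, over either field.

\begin{corollary}
Two strongly stable monomial ideals over $\RR$ or $\CC$ are bi-Lipschitz equivalent if and only if they have the same Newton polyhedron.
\end{corollary}

\begin{proof}
If the polyhedra agree, the identity is an equivalence. For the converse, adding $\m^N$ preserves strong stability. So we may assume finite colength, as in Section~\ref{Final}.

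Let $u\in P$ and $i<l$. Some vertex $a$ tight at $u$ has $a_l>0$. Then $a+e_i-e_l\in\Gamma(I)$, which gives $u_i\ge u_l$. Thus all points of $P$, and likewise of $P'$, are non-increasing vectors. By Proposition~\ref{Psi}, $\Psi(u)=u$, so $P\subset P'$. By symmetry $P=P'$, and hence $\Gamma(I)=\Gamma(J)$.
\end{proof}

\begin{remark}
For arbitrary equivalent real monomial ideals of finite colength, Proposition~\ref{Psi} gives $\bigcup_\sigma\sigma P=\bigcup_\sigma\sigma P'$. Our proof that $\Psi$ is bijective uses the connectedness of annuli, so it does not yield Theorems~\ref{main} and \ref{faces} over $\RR$.
\end{remark}

\section{Appendix}

\subsection{Standard facts on polyhedra}

\subsubsection{Approximate solutions of linear inequalities}

\begin{lemma}[Hoffman \cite{Hoffman}]\label{Hoffman}
For every real matrix $M$ there is a constant $K$ with the following property. Suppose that the system $Mq\le\beta$ has a solution, and that $Mv\le\beta+(\delta,\ldots,\delta)$ with $\delta\ge0$. Then the system has a solution $q$ with $\|q-v\|\le K\delta$. \qed
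\end{lemma}

An equation counts here as a pair of inequalities.

\subsubsection{Additivity of the Euler characteristic}

\begin{lemma}\label{additive}
Let $A_1,\ldots,A_r$ and $A'_1,\ldots,A'_s$ be finite unions of polytopes in $\RR^n$. If $\sum\one_{A_i}=\sum\one_{A'_j}$, then $\sum\chi(A_i)=\sum\chi(A'_j)$.
\end{lemma}

\begin{proof}
Triangulate the union of all these sets so that each is a subcomplex. Each open simplex $\tau$ contributes $(-1)^{\dim\tau}$ to the two sums the same number of times.
\end{proof}

\subsubsection{Equidecomposability}

\begin{lemma}\label{scissors}
Let $W\subset S_n$ be a subgroup, and let $A,A'\subset\RR^n$ be convex polyhedra with $\sum_{\sigma\in W}\one_{\sigma A}=\sum_{\sigma\in W}\one_{\sigma A'}$. Then $A$ and $A'$ are $S_n$-equidecomposable.
\end{lemma}

\begin{proof}
Choose a finite $W$-invariant arrangement of affine hyperplanes such that $A$ and $A'$ are unions of its relatively open cells. On a cell $C$, the function $\sum_W\one_{\sigma A}$ equals the order of the stabilizer of $C$ times the number of cells of the orbit $WC$ contained in $A$. So each orbit of cells has equally many members in $A$ and in $A'$. Match them arbitrarily.
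\end{proof}

\end{document}
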